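# Graev metrics on amalgams and HNN extensions: a short proof via trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slutsky proved that two-sided invariant metrics which agree on a common closed subgroup extend to the amalgamated free product. We derive his theorem, in full generality, from one short lemma about walks in a tree. The same lemma gives a short proof of his theorem on HNN extensions under the optimal hypothesis, which answers a question from his paper.

## 1. Introduction

A *norm* on a group is a conjugation-invariant function $|\cdot|$ with values in $[0,\infty)$ that vanishes exactly at $e$ and satisfies $|x^{-1}|=|x|$ and $|xy|\le |x|+|y|$. Norms correspond to two-sided invariant (*tsi*) metrics through $d(x,y)=|xy^{-1}|$. Changing one factor at a time shows that every tsi metric satisfies

$$d(x_1\cdots x_n,\;y_1\cdots y_n)\le \sum_i d(x_i,y_i).\tag{1}$$

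Let $(G_\lambda,d_\lambda)_{\lambda\in\Lambda}$ be any family of groups with tsi metrics. Assume that they pairwise intersect in a common closed subgroup $A$ on which the metrics agree. Let $P$ be their free product amalgamated over $A$.

The *amalgam metric* $d$ on $X=\bigcup_\lambda G_\lambda$ equals $d_\lambda$ on each $G_\lambda$. For $g\in G_\lambda\setminus A$ and $h\in G_\mu\setminus A$ with $\lambda\ne\mu$, it is

$$d(g,h)=\inf_{a\in A}\big(d_\lambda(g,a)+d_\mu(a,h)\big).$$

The *Graev distance* on $P$ is

$$\underline d(f,f')=\inf\Big\{\sum_{i=1}^n d(x_i,y_i)\;:\; n\ge1,\ x_i,y_i\in X,\ f=x_1\cdots x_n,\ f'=y_1\cdots y_n\Big\}.$$

**Theorem A** (Slutsky [S1, Theorem 5.10 and §6]). *The function $\underline d$ is a tsi metric on $P$ and extends $d$. If $\Lambda$ is countable and every $G_\lambda$ is separable, then $(P,\underline d)$ is separable.*

### Previous work

Graev [G] introduced such metrics on free groups. Slutsky's proof of Theorem A [S1, §§2 and 5] first develops a structure theory of trivial words, using labelled words and balanced evaluation trees. It then uses transfers and symmetrizations to pass successively to multipliable, slim, simple and simple reduced pairs of words.

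The ultrametric version in [S2] follows the same method with maximal evaluation forests. Doucha [D] uses Theorem A by quoting it. I know of no other proof.

For an HNN extension along an isometric isomorphism $\phi:A\to B$ of closed subgroups, Slutsky extends the metric when $A$ is bounded [S1, Theorem 9.1]. This takes a second analysis of words [S1, §8]. He observes that $\sup_a d(a,\phi(a))<\infty$ is necessary and asks whether it is sufficient [S1, Proposition 9.2 and Question 9.3].

### What is new

The main contribution is the proof of Theorem A in §§2–3. It replaces the structure theory and all the reductions by Lemma 1, which applies to arbitrary actions on trees. The only outside input is the Bass–Serre tree, that is, the normal form theorem for amalgams, which is also the starting point of [S1].

In §4, which is not needed for Theorem A, we answer Slutsky's question affirmatively. I have not found this result in the literature.

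**Theorem B.** *Let $d$ be a tsi metric on a group $G$, let $\phi:A\to B$ be an isometric isomorphism between closed subgroups, and let*
$$H=\langle G,t\mid tat^{-1}=\phi(a),\ a\in A\rangle .$$
*For $K>0$, the metric $d$ extends to a tsi metric on $H$ in which $t$ has norm $K$ if and only if $d(a,\phi(a))\le 2K$ for all $a\in A$.*

The condition holds whenever $\operatorname{diam}A\le K$, so this contains [S1, Theorem 9.1].

### Borrowed ideas

Describing norms of Graev type by products of conjugates is standard; compare [BGKM, Proposition 2.A]. Lemma 1 plays the role of [S1, Lemma 5.8], whose proof also chooses a shortest representative. Moving a factor along a product by conjugating it is the classical Hurwitz move, and Slutsky's symmetrization is a relative of it. The pairing of stable letters in §4 is the familiar idea of a $t$-corridor. No result of [S1] or [S2] is used below.

## 2. Norms on groups acting on trees

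Let a group $\Gamma$ act on a tree. Suppose that each vertex stabilizer $\Gamma_v$ carries a norm $|\cdot|_v$, and that:

* **(T1)** $|psp^{-1}|_{pv}=|s|_v$ for all $p\in\Gamma$ and $s\in\Gamma_v$.
* **(T2)** For adjacent $u,v$, the subgroup $\Gamma_u\cap\Gamma_v$ is closed in both stabilizers, and the two norms agree on it.

An element is *elliptic* if it fixes a vertex. An element fixing two vertices fixes the geodesic between them. So by (T2) the number $|s|=|s|_v$ does not depend on the fixed vertex $v$, and by (T1) it is conjugation invariant.

A *factorization* of $f\in\Gamma$ is an expression of $f$ as a product of elliptic elements $s_i$. Its *cost* is $\sum|s_i|$. Let $N(f)\in[0,\infty]$ be the infimum of these costs, with $\inf\emptyset=\infty$. Clearly $N$ is symmetric, subadditive and conjugation invariant.

A *walk* is a sequence of vertices in which consecutive terms are adjacent. Fix a vertex $o$, and let $v_0,\dots,v_n$ be a walk from $fo$ to $o$. A factorization *along this walk* is one of the form

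$$f=s_0s_1\cdots s_n,\qquad s_i\in\Gamma_{v_i}.$$

Such a factorization folds the walk into a closed one. Indeed, put $q_i=s_0\cdots s_i$ and $w_i=q_iv_i$. Then

$$w_i=q_iv_i,\qquad w_{i+1}=q_iv_{i+1},\tag{2}$$

so $w_i$ and $w_{i+1}$ are adjacent. Moreover $w_0=v_0=fo=w_n$. We call $w_0,\dots,w_n$ the *folded walk*.

**Lemma 1.** *If $f$ has a factorization of cost $c$, then for every vertex $o$ it has a factorization of cost at most $c$ along the geodesic from $fo$ to $o$.*

*Proof.* There is such a factorization along some walk from $fo$ to $o$. To get one, visit a fixed vertex of each given factor in turn, multiply together factors placed at the same stop, and put $e$ at all other stops.

Among factorizations of cost at most $c$ along walks from $fo$ to $o$, choose one whose walk is shortest. If this walk is not the geodesic, then $v_{i-1}=v_{i+1}$ for some $0<i<n$. By (2), the element

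$$\sigma=q_iq_{i-1}^{-1}=q_{i-1}s_iq_{i-1}^{-1}$$

fixes $w_i$ and sends $w_{i-1}$ to $w_{i+1}$.

*We claim that $\sigma$ fixes $w_j$ for some index $j\ne i$.* If $w_{i-1}=w_{i+1}$, take $j=i-1$. Otherwise the rest of the folded walk,

$$w_{i+1},\dots,w_n=w_0,\dots,w_{i-1},$$

joins two distinct neighbours of $w_i$ in a tree. It must therefore pass through $w_i$, so $w_j=w_i$ for some $j\neq i$. This proves the claim.

Thus $s'=q_j^{-1}\sigma q_j$ lies in $\Gamma_{v_j}$, and $|s'|=|s_i|$. Replace $s_i$ by $e$, and then replace $s_j$ by $s_js'$. The cost does not increase.

The product is still $f$. The first replacement multiplies it on the left by $\sigma^{-1}$. The $j$-th partial product is then $q_j$ or $\sigma^{-1}q_j$, and appending $s'$ multiplies either of these on the left by $\sigma$.

The factor at $v_i$ is now trivial. Replace the three stops $v_{i-1},v_i,v_{i+1}$ by the single stop $v_{i-1}=v_{i+1}$, carrying the product of their factors. This shortens the walk without increasing the cost, a contradiction. ∎

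**Proposition 2.** *We have $N(f)=|f|$ for elliptic $f$, and $N(f)>0$ for every $f\ne e$.*

*Proof.* If $f$ fixes $o$, the geodesic from $fo$ to $o$ is a single vertex. Lemma 1 then gives $|f|\le N(f)$. The reverse inequality is trivial.

Now suppose that $f$ is not elliptic. Fix $o$, and let $v_0,\dots,v_n$ be the geodesic from $fo$ to $o$, so $n\ge1$. For $0<i<n$, consider

$$C_i=\{s\in\Gamma_{v_i}: sv_{i+1}=v_{i-1}\}.$$

This set does not contain $e$. It is closed in $\Gamma_{v_i}$, being empty or a coset of $\Gamma_{v_i}\cap\Gamma_{v_{i+1}}$. Hence there is $\varepsilon>0$ such that $|s|\ge\varepsilon$ on each of these finitely many sets.

Take any factorization along the geodesic, and let $w_i$ be a vertex of its folded walk farthest from $w_0$. Then $0<i<n$ and $w_{i-1}=w_{i+1}$. By (2), this says that $s_i\in C_i$. So the cost is at least $\varepsilon$, and Lemma 1 gives $N(f)\ge\varepsilon$. ∎

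## 3. Proof of Theorem A

The Bass–Serre tree of $P$ has vertex set $P/A\sqcup\bigsqcup_\lambda P/G_\lambda$, with $pA$ joined to $pG_\lambda$ for all $p$ and $\lambda$. The group $P$ acts by left multiplication. That this graph is a tree is a restatement of the normal form theorem [Se, §§I.1, I.4]: the groups $G_\lambda$ embed in $P$, and a nonempty product $g_1\cdots g_m$ with $g_k\in G_{\lambda_k}\setminus A$ and $\lambda_k\ne\lambda_{k+1}$ never lies in $A$.

The vertex stabilizers are the groups $pAp^{-1}$ and $pG_\lambda p^{-1}$. Give them the norms $|pgp^{-1}|=d(g,e)$. By two-sided invariance these do not depend on the coset representative $p$. Condition (T1) holds by construction, and (T2) is the hypothesis on $A$.

Elliptic elements generate $P$, so $N$ is finite. By Proposition 2,

$$D(f,f')=N(ff'^{-1})$$

is a tsi metric on $P$ extending every $d_\lambda$. It remains to compare $D$ with $d$ and $\underline d$, and to check separability.

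**$D$ extends $d$.** Let $g\in G_\lambda\setminus A$ and $h\in G_\mu\setminus A$ with $\lambda\neq\mu$. The triangle inequality gives $D(g,h)\le d(g,h)$.

Conversely, let $f=gh^{-1}$ have a factorization of cost $c$, and take $o=hA$. The geodesic from $fo$ to $o$ is

$$gA,\quad G_\lambda,\quad A,\quad G_\mu,\quad hA.$$

The first three stabilizers lie in $G_\lambda$ and the last two lie in $G_\mu$. Lemma 1 therefore gives $gh^{-1}=xy$ with $x\in G_\lambda$, $y\in G_\mu$ and $|x|+|y|\le c$. The element $a=x^{-1}g=yh$ lies in $G_\lambda\cap G_\mu=A$, and

$$d(g,h)\le d_\lambda(g,a)+d_\mu(a,h)=|x|+|y|\le c.$$

Hence $d(g,h)\le D(g,h)$.

**$D=\underline d$.** Since $D$ extends $d$, inequality (1) gives $D\le\underline d$. Conversely, a factorization of $ff'^{-1}$ of cost $c$ can be written as

$$f=\Big(\prod_k p_kg_kp_k^{-1}\Big)f',\qquad g_k\in X,\quad \sum_k d(g_k,e)=c.$$

Spell $f'$ and each $p_k^{\pm1}$ in letters from $X$. This gives a word for $f$, and replacing each $g_k$ by $e$ turns it into a word for $f'$. So $\underline d(f,f')\le c$, and thus $\underline d\le D$.

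**Separability.** Suppose that $\Lambda$ is countable and that $Q_\lambda\subseteq G_\lambda$ are countable dense sets. By (1), the countable subgroup generated by $\bigcup_\lambda Q_\lambda$ is dense in $P$. ∎

**Remark.** If the $d_\lambda$ are ultrametrics, replace every sum of norms or distances by a maximum, including in the definitions of $d$ and $\underline d$. The same proof then gives the ultrametric amalgamation theorem of [S2, §2].

## 4. Proof of Theorem B

The condition is necessary, because (1) gives $d(a,tat^{-1})\le 2d(t,e)$ in any tsi extension. Assume from now on that $d(a,\phi(a))\le2K$ for all $a\in A$.

We use the Bass–Serre tree of $H$ [Se, §I.5]. The group $G$ embeds in $H$, we have $G\cap tGt^{-1}=B=tAt^{-1}$, and the graph on $H/G$ joining each $pG$ to $ptG$ is a tree.

Give the stabilizer of $pG$ the norm $|pgp^{-1}|=d(g,e)$. Then (T1) holds by construction, and (T2) holds because $A$ and $B$ are closed and $\phi$ is isometric. Let $N$ be as in §2. Elliptic elements have exponent sum zero in $t$, so $N(t)=\infty$.

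Define $M$ in the same way as $N$, but also allow conjugates of $t^{\pm1}$ as factors, at cost $K$ each. Then $M$ is finite, symmetric, subadditive and conjugation invariant, and

$$\min(N,K)\le M\le N.$$

So $M(t)=K$, and $M$ is a norm by Proposition 2. It remains to show that $M(g)\ge|g|$ for $g\in G$.

**Arrays.** An *array* is a finite sequence of columns of the following kinds, and its cost is the sum of their costs:

* $\binom xy$ with $x,y\in G$, of cost $d(x,y)$;
* $\binom\tau\tau$ with $\tau=t^{\pm1}$, of cost $0$;
* *unbalanced* columns $\binom\tau e$ and $\binom e\tau$ with $\tau=t^{\pm1}$, of cost $K$.

Consider an expression $g=\prod_k p_kx_kp_k^{-1}$ of cost $c$, with $x_k\in G\cup\{t^{\pm1}\}$. Spell each $p_k^{\pm1}$ identically in both rows, and use the column $\binom{x_k}{e}$ for $x_k$. This gives an array of cost $c$ whose top and bottom rows have products $g$ and $e$.

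Among arrays with these row products and cost at most $c$, choose one with the fewest entries $t^{\pm1}$.

**This array has no unbalanced column.** Suppose it has one. The argument below preserves both row products and uses only that they lie in $G$. By symmetry, we may therefore assume that the entry $t^{\pm1}$ of this column is in the bottom row.

The partial products of the bottom row, applied to the vertex $G$, trace a closed walk. Letters of $G$ do not move the current vertex, and each letter $t^{\pm1}$ crosses an edge. In a tree, a closed walk that crosses an edge also crosses it in the opposite direction.

So our entry is one end of a segment $\tau\cdots\tau^{-1}$ of the bottom row whose two end letters cross the same edge in opposite directions. If $u$ is the product of the letters between them, this means that

$$u\in G\qquad\text{and}\qquad u':=\tau u\tau^{-1}\in G.$$

Hence $\{u,u'\}=\{a,\phi(a)\}$ for some $a\in A$, and so $d(u,u')\le 2K$.

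Let $W$ be the block of columns strictly between the two ends. At least one end column is unbalanced, so one of these replacements applies:

$$\begin{aligned}
\binom e\tau\,W\,\binom e{\tau^{-1}}&\;\longrightarrow\; W\,\binom e{u^{-1}u'},\\[4pt]
\binom e\tau\,W\,\binom{\tau^{-1}}{\tau^{-1}}&\;\longrightarrow\; W\,\binom{u^{-1}}{u^{-1}}\binom{\tau^{-1}}e\binom{u'}{u'},\\[4pt]
\binom\tau\tau\,W\,\binom e{\tau^{-1}}&\;\longrightarrow\;\binom{u'}{u'}\binom\tau e\binom{u^{-1}}{u^{-1}}\,W.
\end{aligned}$$

In each line, the bottom product is $u'$ on both sides. The top products agree because $u^{-1}\tau^{-1}u'=\tau^{-1}$ and $u'\tau u^{-1}=\tau$. The first replacement changes the cost by $d(u,u')-2K\le0$, and the other two leave it unchanged. Each lowers the number of entries $t^{\pm1}$ by two, contradicting minimality.

**Conclusion.** By Proposition 2, every column $\binom{x_i}{y_i}$ of the chosen array has cost $N(x_iy_i^{-1})$. Inequality (1) also holds for the possibly infinite distance $N(xy^{-1})$. Using Proposition 2 again, we get

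$$|g|=N(g)\le\sum_i N(x_iy_i^{-1})\le c.$$

Thus $M(g)=|g|$ for all $g\in G$, and $(f,f')\mapsto M(ff'^{-1})$ is the required metric. ∎

The remaining headline result of [S1] follows as it does there. Recall that a metrizable group is SIN exactly when it has a compatible tsi metric.

**Corollary** ([S1, Theorem 9.4]). *Let $\phi:A\to B$ be a topological isomorphism between closed subgroups of a metrizable SIN group $G$. Then $\phi$ is realized by conjugation in a metrizable SIN group containing $G$ as a topological subgroup if and only if $\phi$ is isometric for some compatible tsi metric on $G$.*

*Proof.* Conjugation is isometric for any tsi metric on the larger group, which gives necessity. Conversely, if $\phi$ is isometric for $d$, apply Theorem B to $\min(d,1)$ with $K=1$. ∎
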